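\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\br}{{\boldsymbol\rho}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bw}{{\bf w}}

\begin{document}

\title{The sharp Bohr inequality for Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-variable operator theory is used to find the best exponent in Bohr's inequality for Dirichlet series. We prove that
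$\sum_{n\geq 1}|a_n|n^{-\sigma}\leq \sup_{\Re s>0}|\sum_{n\geq 1}a_nn^{-s}|$
holds for all bounded Dirichlet series if and only if $\sigma\geq \log 3/\log 2$. This determines the isometric Bohr abscissa, which Balasubramanian, Calado, and Queff\'elec introduced and estimated in 2006. On an interval to the left of this abscissa we also find the best constant in the inequality.

These results come from a Bohr inequality on polydiscs of any dimension, in which one variable keeps the classical radius $1/3$ while all the others have positive radii. On the bidisc, the largest possible second radius is $1/5$. On a noncommutative regular polyball, a factor can keep the radius $1/3$ in this way exactly when it is one-dimensional.
\end{abstract}

\maketitle

\section*{Contents}
{\it

\quad Introduction

\begin{enumerate}
\item[1.] Preliminaries on Dirichlet series and Schur functions
\item[2.] Wiener type inequalities on the bidisc
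\item[3.] Bohr inequalities on polydiscs with one dominant radius
\item[4.] The Bohr abscissa for the Hardy space $\cH^\infty$
\item[5.] Bombieri's theorem for Dirichlet series
\item[6.] The radius $1/3$ for noncommutative polyballs
\end{enumerate}

\quad References

}

\section*{Introduction}

If $\sum_{q\geq 0}a_qz^q$ is bounded by $1$ on the open unit disc $\DD$, then
$$
\sum_{q=0}^\infty |a_q|r^q\leq 1\quad\text{ for }\ 0\leq r\leq \frac13,
$$
and $\frac13$ cannot be increased. Bohr \cite{Bo} came upon this inequality while working on the absolute convergence of Dirichlet series. Bombieri \cite{Bom} showed that, for $\frac13\leq r\leq \frac1{\sqrt2}$, the least upper bound of the left side is $(3-\sqrt{8(1-r^2)})/r$.

The corresponding question for Dirichlet series was taken up by Balasubramanian, Calado, and Queff\'elec \cite{BCQ}. Let $\cH^\infty$ be the space of bounded holomorphic functions on $\{\Re s>0\}$ which are given, for large $\Re s$, by a convergent series $f(s)=\sum_{n\geq1}a_nn^{-s}$. Its {\it isometric Bohr abscissa} $\sigma_B$ is the least $\sigma$ such that
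$$
\sum_{n=1}^\infty |a_n|n^{-\sigma}\leq \|f\|_\infty,\qquad f\in\cH^\infty.
$$
They proved that $\sigma_B<1.82$ (see also the survey \cite{AAP}). Functions of $2^{-s}$ alone show that $\sigma_B\geq \log 3/\log 2$.\footnote{The figure $1.5903$ is sometimes quoted for the lower bound. We have $\log 3/\log 2=1.58496\ldots$, and by Theorem \ref{main} no larger lower bound is valid.} To our knowledge, the value of $\sigma_B$ has remained unknown.

This is a problem in infinitely many variables, one for each prime $p$, taken with the radii $p^{-\sigma}$. Much of the multivariable theory concerns equal radii. The Bohr radius of $\DD^k$, introduced by Boas and Khavinson \cite{BK}, is asymptotic to $\sqrt{(\log k)/k}$ by \cite{DFOOS} and \cite{BPS}, and a remainder estimate appears in \cite{PT}. Knese \cite{Kn} used transfer function realizations to show that it is at least $0.3006$ when $k=2$. Popescu \cite{Po} studied arbitrary radii in the wider setting of noncommutative polyballs. He found all the admissible radii for the homogeneous expansion, and gave the sufficient condition $\prod_i(1-\rho_i)\geq\frac23$ for the multi-homogeneous expansion, which on the polydisc is the expansion into monomials.

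Neither this condition nor the estimates of \cite{BK} and \cite{BCQ} allow a second positive radius once the first one equals $\frac13$. To reach $\sigma=\log3/\log2$, one has to allow the infinite sequence of radii
$$
2^{-\sigma}=\tfrac13,\qquad 3^{-\sigma}=0.175\ldots,\qquad 5^{-\sigma}=0.078\ldots,\qquad\ldots.
$$
Our main result is that this can be done, so that
$$
\sigma_B=\frac{\log 3}{\log 2}.
$$

We now describe the contents. If $F({\bf z})=\sum_{\bp\in\ZZ_+^k}a_\bp{\bf z}^\bp$ is holomorphic on $\DD^k$ and $\br\in[0,1)^k$, set
$$
\cD(F,\br):=\sum_{\bp\in\ZZ_+^k}|a_\bp|\br^\bp
\qquad\text{and}\qquad
\tau(\br):=\sum_{m=1}^\infty\Big(\sum_{|\bp|=m}\br^{2\bp}\Big)^{1/2},
$$
where $|\bp|:=p_1+\cdots+p_k$. The {\it Bohr scaling set} $\cS(\DD^k)$ consists of those $\br$ for which $\cD(F,\br)\leq\|F\|_\infty$ whenever $F\in H^\infty(\DD^k)$.

In Section 2, we prove the key estimate. It concerns a function $\Phi(z,w)$ bounded by $1$ on the bidisc. A weighted $\ell^2$ norm of the coefficients of $\partial_w\Phi(z,0)$ is bounded in terms of the amount by which $\Phi(z,0)$ falls short of the one-variable bound for its majorant series. The idea of applying Agler's realization formula to the Bohr problem is taken from Knese \cite{Kn}.

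Such realizations are not available for all bounded functions of three or more variables. However, since the estimate involves a Hilbert space norm, it can be averaged over two-dimensional slices, as Boas and Khavinson did with one-dimensional slices. This is carried out in Section 3, where we obtain, for every $k$,
$$
\left(\tfrac13,\br\right)\in\cS(\DD^{k+1})\qquad\text{whenever}\quad \tau(\br)\leq\tfrac14.
$$
The constant $\frac14$ is best possible. In particular, $(\frac13,\rho)\in\cS(\DD^2)$ if and only if $\rho\leq\frac15$.

In Section 4, we check that the odd primes satisfy this condition and deduce the value of $\sigma_B$. The same exponent serves for Dirichlet series with $a_1\geq0$ and $\Re f\leq1$. Section 5 concerns the best constant
$$
m(\sigma):=\sup\Big\{\sum_{n=1}^\infty|a_n|n^{-\sigma}:\ f\in\cH^\infty,\ \|f\|_\infty\leq1\Big\}
$$
to the left of $\sigma_B$. We prove that
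$$
m(\sigma)=3\cdot2^\sigma-\sqrt{8(4^\sigma-1)},\qquad 1.57\leq\sigma\leq\frac{\log3}{\log2},
$$
which is Bombieri's formula with $r=2^{-\sigma}$. We do not determine the largest interval on which it holds.

In Section 6, we return to the polyballs ${\bf B_n}$ of \cite{Po}. We show that the radius $\frac13$ in the first factor is compatible with positive radii in the others if and only if $n_1=1$.

\section{Preliminaries on Dirichlet series and Schur functions}

Our results on Dirichlet series rest on two known theorems. The first goes back to Bohr and can be found in \cite{HLS}. Let $\pi_1=2,\pi_2=3,\ldots$ be the prime numbers.

\begin{theorem}\label{lift}
If $f(s)=\sum_{n\geq1}a_nn^{-s}$ belongs to $\cH^\infty$ and $k\in\NN$, then
$$
F_k({\bf z}):=\sum_{\bp\in\ZZ_+^k}a_{\pi_1^{p_1}\cdots\pi_k^{p_k}}\,{\bf z}^\bp
$$
belongs to $H^\infty(\DD^k)$, and $\|F_k\|_\infty\leq\|f\|_\infty$.
\end{theorem}

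By a {\it Schur function} we mean a holomorphic function whose values are scalars, or operators on a separable Hilbert space $\cE$, of norm at most $1$. The second theorem is due to Agler \cite{Ag} (see also \cite{BT}) and depends on And\^o's dilation theorem \cite{An}.

\begin{theorem}\label{agler}
Let $\Phi:\DD^2\to B(\cE)$ be a Schur function. There are a Hilbert space $\cM$, orthogonal projections $P,Q$ on $\cM$ with $P+Q=I$, and a unitary operator $U=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on $\cE\oplus\cM$ such that
$$
\Phi(z,w)=A+BZ(I-DZ)^{-1}C,\qquad Z:=zP+wQ.
$$
\end{theorem}

We shall also use Wiener's averaging device from \cite{Bo}.

\begin{lemma}\label{average}
If $\Phi(z,w)=\sum_{j\geq0}\Phi_j(z)w^j$ is a Schur function on $\DD^2$ and $m\in\NN$, then so is $\sum_{j\geq0}\Phi_{jm}(z)w^j$.
\end{lemma}

\begin{proof}
The value of the new function at $(z,v^m)$ is the mean of $\Phi(z,\omega v)$ over the $m$-th roots of unity $\omega$.
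\end{proof}

The following standard observation will be used to prove sharpness.

\begin{lemma}\label{test}
Let $\psi$ be a scalar Schur function on $\DD^k$ with $\psi(0)=0$. If $\cD(\psi(1-\psi)^{-1},\br)>\frac12$, then $\br\notin\cS(\DD^k)$.
\end{lemma}

\begin{proof}
For $0<a<1$, the Schur function $F_a:=(a-\psi)(1-a\psi)^{-1}$ satisfies
$$
\cD(F_a,\br)=a+(1-a^2)M_a,\qquad M_a:=\cD(\psi(1-a\psi)^{-1},\br).
$$
By Fatou's lemma, $\liminf_{a\to1}M_a>\frac12$. Hence $(1+a)M_a>1$ when $a$ is close to $1$, and then $\cD(F_a,\br)>1$.
\end{proof}

\section{Wiener type inequalities on the bidisc}

Throughout this section, $\Phi:\DD^2\to B(\cE)$ is a Schur function whose restriction to $w=0$ is scalar. We write
$$
\Phi(z,0)=\sum_{q=0}^\infty f_qz^qI,\qquad
\frac{\partial\Phi}{\partial w}(z,0)=\sum_{q=0}^\infty G_qz^q,\qquad b:=1-|f_0|^2.
$$
Wiener's inequality says that $|f_q|\leq b$ for $q\geq1$. We show that the coefficients $G_q$ can be large only at the expense of the $f_q$. The case $\cE=\CC$ suffices until Section 6.

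\begin{lemma}\label{seq}
To each unit vector $\xi\in\cE$ one can attach nonnegative sequences $\{\alpha_i(\xi)\}_{i\geq0}$ and $\{\beta_i(\xi)\}_{i\geq0}$ with the following properties, for every $q\geq0$.
\begin{enumerate}
\item[(i)] If $\xi,\eta$ are unit vectors, then
$$
|\langle G_q\xi,\eta\rangle|\leq\sum_{i+j=q}\sqrt{\alpha_i(\xi)\beta_j(\eta)}.
$$
\item[(ii)] The numbers
$$
u_q:=b-\sum_{i=1}^q|f_i|^2-\sum_{i=0}^q\alpha_i(\xi),\qquad
v_q:=b-\sum_{i=1}^q|f_i|^2-\sum_{i=0}^q\beta_i(\xi)
$$
are nonnegative, and $|f_{q+1}|^2\leq\min\{u_qv_0,\,u_0v_q\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a realization as in Theorem \ref{agler}, and define
$$
x_i(\xi):=(DP)^iC\xi,\qquad y_i(\xi):=(D^*P)^iB^*\xi,
$$
$$
\alpha_i(\xi):=\|Qx_i(\xi)\|^2,\qquad \beta_i(\xi):=\|Qy_i(\xi)\|^2.
$$
Expanding $Z(I-DZ)^{-1}=Z+ZDZ+\cdots$ in powers of $z$ and $w$, we find that
$$
f_0I=A,\qquad f_{q+1}I=BP(DP)^qC=B(PD)^qPC,\qquad G_q=\sum_{i+j=q}B(PD)^jQ(DP)^iC.
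$$
Thus $\langle G_q\xi,\eta\rangle=\sum_{i+j=q}\langle Qx_i(\xi),Qy_j(\eta)\rangle$, which gives (i).

Now fix $\xi$ and omit it from the notation. The isometry $U$ maps $\xi\oplus0$ to $f_0\xi\oplus x_0$, and it maps $0\oplus Px_q$ to $f_{q+1}\xi\oplus x_{q+1}$. Therefore
$$
\|x_0\|^2=b,\qquad \|Px_q\|^2=|f_{q+1}|^2+\|x_{q+1}\|^2.
$$
Since $\|x_q\|^2=\|Px_q\|^2+\alpha_q$, induction gives $u_q=\|Px_q\|^2$. The same argument for $U^*$ gives $v_q=\|Py_q\|^2$. Finally,
$$
f_{q+1}=\langle Px_q,Py_0\rangle=\langle Px_0,Py_q\rangle,
$$
and (ii) follows from the Cauchy--Schwarz inequality.
\end{proof}

To state the main estimate, we fix $0<r<\lambda\leq1$ and set
$$
\kappa:=\frac{r}{1-\lambda r},\qquad \theta:=\frac{1-r/\lambda}{1-\lambda r}\in(0,1].
$$
We use the positive weights
$$
e_0:=\frac1{1+\theta},\qquad e_i:=\lambda^i\quad(i\geq1),\qquad c_q:=\sum_{i+j=q}e_ie_j.
$$
Only the case $\lambda=1$, in which $\theta=1$, is needed for the value of $\sigma_B$. Other values of $\lambda$ are used in Section 5.

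\begin{theorem}\label{key}
If $\cE=\CC$ and $|f_0|\leq\lambda$, then
$$
\sum_{q=1}^\infty|f_q|r^q+\frac\kappa2\Big(\sum_{q=0}^\infty\frac{|G_q|^2}{c_q}\,r^q\Big)^{1/2}\leq\kappa b.
$$
\end{theorem}

\begin{proof}
We may assume that $b>0$, since otherwise $\Phi$ is constant. Apply Lemma \ref{seq} with $\xi=\eta=1$. Put $\gamma:=r/\lambda<1$ and
$$
S_\alpha:=\sum_{i=0}^\infty\frac{\alpha_i}{e_i}r^i=\theta\alpha_0+\sum_{i=0}^\infty\gamma^i\alpha_i,\qquad
S_\beta:=\sum_{i=0}^\infty\frac{\beta_i}{e_i}r^i=\theta\beta_0+\sum_{i=0}^\infty\gamma^i\beta_i.
$$
Part (i) of the lemma and the Cauchy--Schwarz inequality give
$|G_q|^2\leq c_q\sum_{i+j=q}\frac{\alpha_i\beta_j}{e_ie_j}$. Hence
\begin{equation}\label{Gbound}
\sum_{q=0}^\infty\frac{|G_q|^2}{c_q}\,r^q\leq S_\alpha S_\beta\leq\frac14(S_\alpha+S_\beta)^2.
\end{equation}

Next we estimate the coefficients $f_q$. By part (ii) of the lemma and the arithmetic-geometric mean inequality, we have both
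$$
2|f_{q+1}|\leq\lambda^qv_0+\lambda^{-q}u_q
\qquad\text{and}\qquad
2|f_{q+1}|\leq\lambda^qb+\lambda^{-q}\frac{|f_{q+1}|^2}{b}.
$$
Combine these with the weights $\theta$ and $1-\theta$, multiply by $r^{q+1}$, and sum over $q\geq0$. Since $v_0=b-\beta_0$, we obtain
\begin{equation}\label{mix}
2\sum_{q=1}^\infty|f_q|r^q\leq\kappa(b-\theta\beta_0)+\theta r\sum_{q=0}^\infty\gamma^qu_q+\frac{(1-\theta)\lambda}{b}\,N,
\end{equation}
where $N:=\sum_{q\geq1}\gamma^q|f_q|^2$. The choice of $\theta$ ensures that
$$
\frac{\theta r}{1-\gamma}=\kappa\qquad\text{and}\qquad(1-\theta)\lambda=\kappa(1-\lambda^2)\leq\kappa b.
$$
By the first relation and the definition of $u_q$,
$$
\theta r\sum_{q=0}^\infty\gamma^qu_q=\kappa\Big(b-N-\sum_{i=0}^\infty\gamma^i\alpha_i\Big).
$$
By the second, the last term of \eqref{mix} is at most $\kappa N$. Therefore
$$
2\sum_{q=1}^\infty|f_q|r^q\leq\kappa\Big(2b-\theta\beta_0-\sum_{i=0}^\infty\gamma^i\alpha_i\Big).
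$$
The same inequality holds with $\alpha$ and $\beta$ interchanged. Adding the two, we get
$$
\sum_{q=1}^\infty|f_q|r^q+\frac\kappa4(S_\alpha+S_\beta)\leq\kappa b.
$$
Together with \eqref{Gbound}, this proves the theorem.
\end{proof}

For operator coefficients we have a cruder estimate.

\begin{proposition}\label{op}
For arbitrary $\cE$ and $q\geq0$, we have $\|G_q\|\leq2(b-|f_{q+1}|)$.
\end{proposition}

\begin{proof}
For a unit vector $\xi$, Lemma \ref{seq}(ii) gives
$$
2|f_{q+1}|\leq u_q+v_0\leq2b-\sum_{i=0}^q\alpha_i(\xi).
$$
Likewise, $2|f_{q+1}|\leq 2b-\sum_{j=0}^q\beta_j(\eta)$ for every unit vector $\eta$. Now apply the Cauchy--Schwarz inequality to the sum in Lemma \ref{seq}(i).
\end{proof}

\section{Bohr inequalities on polydiscs with one dominant radius}

Here we pass from two variables to any number of variables, and then show that the resulting constant is optimal. For $0<r<\lambda\leq1$, define
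\begin{equation}\label{t}
t(\lambda,r):=\frac{r(2-\lambda r-r/\lambda)}{2(1-r^2)}=\frac r{1+r}-\frac{(1-\lambda)^2}{2\lambda}\cdot\frac{r^2}{1-r^2}.
\end{equation}

\begin{theorem}\label{poly}
Let $0<r<\lambda\leq1$, and let $\br\in[0,1)^k$ satisfy $\tau(\br)\leq t(\lambda,r)$. If $F$ is a scalar Schur function on $\DD^{k+1}$ with $|F(0)|\leq\lambda$, then
$$
\cD(F,(r,\br))\leq|F(0)|+(1-|F(0)|^2)\frac r{1-\lambda r}.
$$
\end{theorem}

\begin{proof}
Write $F(z,\bw)=\sum_{q\geq0}\sum_{\bp\in\ZZ_+^k}a_{q,\bp}z^q\bw^\bp$, and set
$$
b:=1-|F(0)|^2,\qquad \delta:=\kappa b-\sum_{q=1}^\infty|a_{q,0}|r^q.
$$
We must show that the terms with $\bp\neq0$ contribute at most $\delta$ to $\cD(F,(r,\br))$.

Fix $m\in\NN$ and $\boldsymbol\zeta\in\TT^k$. Applying Lemma \ref{average} to $(z,w)\mapsto F(z,w\boldsymbol\zeta)$, we get a Schur function on $\DD^2$ for which
$$
f_q=a_{q,0}\qquad\text{and}\qquad G_q=\sum_{|\bp|=m}a_{q,\bp}\boldsymbol\zeta^\bp.
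$$
Theorem \ref{key} shows that $\delta\geq0$ and $\sum_q|G_q|^2r^q/c_q\leq(2\delta/\kappa)^2$. This bound does not depend on $\boldsymbol\zeta$, so integration over $\TT^k$ yields
$$
\sum_{q=0}^\infty\sum_{|\bp|=m}\frac{|a_{q,\bp}|^2}{c_q}\,r^q\leq\Big(\frac{2\delta}\kappa\Big)^2.
$$
Moreover, $\sum_qc_qr^q=E^2$, where
$$
E:=\sum_{i=0}^\infty e_ir^i=\frac{1-\lambda r}{2-\lambda r-r/\lambda}+\frac{\lambda r}{1-\lambda r}
=\frac{1-r^2}{(1-\lambda r)(2-\lambda r-r/\lambda)}=\frac{\kappa}{2t(\lambda,r)}.
$$
By the Cauchy--Schwarz inequality in the pair $(q,\bp)$,
$$
\sum_{q=0}^\infty\sum_{|\bp|=m}|a_{q,\bp}|r^q\br^\bp
\leq\frac{2\delta}\kappa\,E\,\Big(\sum_{|\bp|=m}\br^{2\bp}\Big)^{1/2}
=\frac{\delta}{t(\lambda,r)}\Big(\sum_{|\bp|=m}\br^{2\bp}\Big)^{1/2}.
$$
The sum of the right sides over $m\geq1$ is $\delta\,\tau(\br)/t(\lambda,r)\leq\delta$, as required.
\end{proof}

When $\lambda=1$, the threshold is $t(1,r)=r/(1+r)$. The next construction shows that it is the correct one.

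\begin{proposition}\label{sharp}
Let $0<r<1$ and $\br\in[0,1)^k$. Suppose that $\varphi$ is a scalar Schur function on $\DD^k$ with $\varphi(0)=0$ and $\cD(\frac{\varphi}{1-\varphi},\br)>\frac r{1+r}$. Then there is a scalar Schur function $\psi$ on $\DD^{k+1}$ with $\psi(0)=0$ and
$$
\cD\Big(\frac\psi{1-\psi},(r,\br)\Big)>\frac r{1-r}.
$$
\end{proposition}

\begin{proof}
Put $h:=\varphi/(1-\varphi)$ and, for $0<\epsilon<1$,
$$
W(z,\bw):=\frac{1-\epsilon}{1+z}+\frac\epsilon{1-\varphi(\bw)}=\frac1{1+z}+\epsilon\Big(\frac z{1+z}+h(\bw)\Big).
$$
Since $\Re W>\frac12$ and $W(0)=1$, the function $\psi:=1/W-1$ is a Schur function vanishing at the origin. Let $H:=\frac\psi{1-\psi}=\frac{1-W}{2W-1}$ and $L:=\left(\frac{1+r}{1-r}\right)^2$. As $\epsilon\to0$,
$$
H(r,\bw)=\frac r{1-r}-\epsilon L\Big(\frac r{1+r}+h(\bw)\Big)+O(\epsilon^2),
$$
uniformly on compact subsets of $\DD^k$. By Cauchy's estimates, the majorant series of the remainder at $\br$ is also $O(\epsilon^2)$. Since $h(0)=0$, it follows that
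$$
\cD(H,(r,\br))\geq\cD(H(r,\cdot),\br)=\frac r{1-r}+\epsilon L\Big(\cD(h,\br)-\frac r{1+r}\Big)+O(\epsilon^2).
$$
This exceeds $r/(1-r)$ for small $\epsilon$.
\end{proof}

\begin{corollary}\label{face}
Let $k\in\NN$ and $\br\in[0,1)^k$.
\begin{enumerate}
\item[(i)] If $\tau(\br)\leq\frac14$, then $(\frac13,\br)\in\cS(\DD^{k+1})$.
\item[(ii)] When $k=1$ the converse holds. That is, $(\frac13,\rho)\in\cS(\DD^2)$ if and only if $\rho\leq\frac15$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $\lambda=1$ and $r=\frac13$ in Theorem \ref{poly}, and use the inequality $a+\frac12(1-a^2)\leq1$.

When $k=1$, we have $\tau(\rho)=\rho/(1-\rho)$, which is at most $\frac14$ exactly when $\rho\leq\frac15$. If $\rho>\frac15$, apply Proposition \ref{sharp} with $\varphi(w)=w$ and $r=\frac13$, and then Lemma \ref{test}.
\end{proof}

Repeated use of Proposition \ref{sharp} shows that $(\frac13,\frac15,\ldots,\frac1{2k-1},\rho)\notin\cS(\DD^k)$ when $\rho>\frac1{2k+1}$. We do not know whether $(\frac13,\frac15,\ldots,\frac1{2k+1})$ belongs to $\cS(\DD^k)$ for $k\geq3$.

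\section{The Bohr abscissa for the Hardy space $\cH^\infty$}

We now apply Theorem \ref{poly} with the prime $2$ as the dominant variable. Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity, and set
$$
T(\sigma):=\sum_{m=1}^\infty\Big(\sum_{n\text{ odd},\ \Omega(n)=m}n^{-2\sigma}\Big)^{1/2}.
$$
Then $\tau(\pi_2^{-\sigma},\ldots,\pi_{k+1}^{-\sigma})\leq T(\sigma)$ for every $k$.

\begin{lemma}\label{num}
If $\sigma\geq1.57$ and $0.96\leq\lambda\leq1$, then $T(\sigma)<t(\lambda,2^{-\sigma})$.
\end{lemma}

\begin{proof}
First take $\sigma=1.57$. We have $3^{-3.14}<x:=0.0318$. For $p=5,7,11,13$, the numbers $p^{-3.14}$ are less than $0.00639$, $0.00223$, $0.00054$, $0.00032$, respectively. By convexity,
$$
\sum_{n\geq17,\ n\text{ odd}}n^{-3.14}\leq\frac12\int_{16}^\infty u^{-3.14}\,du=\frac{16^{-2.14}}{4.28}<0.00062.
$$
Hence the sum of $p^{-3.14}$ over all primes $p\geq5$ is less than $y:=0.0101$. Sorting the odd integers by the power of $3$ which they contain, we get
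$$
\sum_{n\text{ odd},\ \Omega(n)=m}n^{-3.14}\leq\sum_{j=0}^mx^{m-j}y^j\leq\frac{x}{x-y}\,x^m.
$$
Using the first bound for $m=1$ and the second for $m\geq2$, we find that
$$
T(1.57)\leq\sqrt{x+y}+\sqrt{\frac x{x-y}}\cdot\frac x{1-\sqrt x}<0.2047+0.0469=0.2516.
$$

Now let $\sigma\geq1.57$ and $R:=2^\sigma$. Note that $2.969<2^{1.57}<2.9691$. Every integer occurring in $T$ exceeds $2$, so $2^\sigma T(\sigma)$ is a decreasing function of $\sigma$. Therefore
$$
R\,T(\sigma)<2.9691\cdot0.2516<0.7471.
$$
On the other hand, since $R>2.969$, formula \eqref{t} gives
$$
R\,t(\lambda,1/R)=\frac R{R+1}-\frac{(1-\lambda)^2}{2\lambda}\cdot\frac R{R^2-1}>0.748-0.001\cdot0.38>0.7476.
$$
Comparing the last two displays gives the lemma.
\end{proof}

\begin{theorem}\label{dir}
Let $f(s)=\sum_{n\geq1}a_nn^{-s}$ belong to $\cH^\infty$, with $\|f\|_\infty\leq1$. If $\sigma\geq1.57$ and $\max\{0.96,|a_1|\}\leq\lambda\leq1$, then
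$$
\sum_{n=2}^\infty|a_n|n^{-\sigma}\leq\frac{1-|a_1|^2}{2^\sigma-\lambda}.
$$
\end{theorem}

\begin{proof}
Let $r:=2^{-\sigma}$ and $\br:=(\pi_2^{-\sigma},\ldots,\pi_{k+1}^{-\sigma})$. By Lemma \ref{num}, we may apply Theorem \ref{poly} to the function $F_{k+1}$ of Theorem \ref{lift}. This gives the stated bound for the sum over those $n\geq2$ whose prime factors are among $\pi_1,\ldots,\pi_{k+1}$. Now let $k\to\infty$.
\end{proof}

The main result of the paper follows.

\begin{theorem}\label{main}
The inequality
$$
\sum_{n=1}^\infty|a_n|n^{-\sigma}\leq\|f\|_\infty
$$
holds for every $f(s)=\sum_{n\geq1}a_nn^{-s}$ in $\cH^\infty$ if and only if $\sigma\geq\frac{\log3}{\log2}$. For such $\sigma$, equality occurs only when $f$ is constant.
\end{theorem}

\begin{proof}
Suppose that $2^\sigma\geq3$, so that $\sigma>1.58$, and let $\|f\|_\infty=1$. Theorem \ref{dir} with $\lambda=1$ gives
$$
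\sum_{n=1}^\infty|a_n|n^{-\sigma}\leq|a_1|+\frac{1-|a_1|^2}2=1-\frac{(1-|a_1|)^2}2\leq 1.
$$
Equality forces $|a_1|=1$, and then Theorem \ref{dir} shows that $a_n=0$ for $n\geq2$.

For the converse we use the classical example. If $0\leq a<1$, the function $f_a(s):=(a-2^{-s})/(1-a2^{-s})$ has norm $1$ in $\cH^\infty$. For $\sigma>0$, its coefficients satisfy
\begin{equation}\label{mob}
\sum_{n=1}^\infty|a_n|n^{-\sigma}=a+\frac{1-a^2}{2^\sigma-a}.
\end{equation}
This exceeds $1$ when $1+2a>2^\sigma$. Thus the inequality fails for $0<\sigma<\log3/\log2$, and therefore also for $\sigma\leq0$.
\end{proof}

As on the disc, a bound on the real part is enough.

\begin{corollary}\label{landau}
Let $f$ be holomorphic on $\{\Re s>0\}$ with $\Re f\leq1$, and assume that $f(s)=\sum_{n\geq1}a_nn^{-s}$ for large $\Re s$. Then
$$
\sum_{n=2}^\infty|a_n|n^{-\sigma}\leq\frac{2(1-\Re a_1)}{2^\sigma-1},\qquad\sigma\geq1.57.
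$$
In particular, if $a_1\geq0$ and $\sigma\geq\frac{\log3}{\log2}$, then $\sum_{n\geq1}|a_n|n^{-\sigma}\leq1$.
\end{corollary}

\begin{proof}
The series for $f$ converges absolutely in some half-plane. Hence, for $\epsilon>0$, the function $e^{\epsilon(f-1)}$ lies in the unit ball of $\cH^\infty$. Its coefficients $d_n$ satisfy $1-|d_1|^2=2\epsilon(1-\Re a_1)+O(\epsilon^2)$ and, for each fixed $n\geq2$, $d_n=\epsilon a_n+O(\epsilon^2)$. Apply Theorem \ref{dir} with $\lambda=1$, divide by $\epsilon$, and use Fatou's lemma as $\epsilon\to0$.
\end{proof}

\section{Bombieri's theorem for Dirichlet series}

Theorem \ref{main} says that $m(\sigma)=1$ precisely when $2^\sigma\geq3$. The parameter $\lambda$ in Theorem \ref{dir} allows us to follow $m(\sigma)$ past this point. The extremal functions still depend on the prime $2$ only.

\begin{theorem}\label{bombieri}
If $1.57\leq\sigma\leq\frac{\log3}{\log2}$, then
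$$
m(\sigma)=3\cdot2^\sigma-\sqrt{8(4^\sigma-1)}.
$$
\end{theorem}

\begin{proof}
Put $R:=2^\sigma\in(2.969,3]$ and
$$
M:=\max_{0\leq a\leq1}\Big(a+\frac{1-a^2}{R-a}\Big)\geq1.
$$
By \eqref{mob}, $m(\sigma)\geq M$.

For the reverse inequality, let $\|f\|_\infty\leq1$ and $a:=|a_1|$. If $a\geq0.96$, Theorem \ref{dir} with $\lambda=a$ gives $\sum_{n\geq1}|a_n|n^{-\sigma}\leq M$. If $a<0.96$, take $\lambda=0.96$. Then $R-\lambda>2$, so the sum is at most $a+\frac12(1-a^2)\leq1\leq M$. Hence $m(\sigma)=M$.

To compute $M$, set $u:=R-a$, so that
$$
a+\frac{1-a^2}{R-a}=3R-2u-\frac{R^2-1}u.
$$
The maximum over $u>0$ is attained at $u=\sqrt{(R^2-1)/2}$, which lies in $[R-1,R]$ because $R\leq3$. Its value is $3R-\sqrt{8(R^2-1)}$.
\end{proof}

The number $1.57$ was chosen for convenience, but some restriction on $\sigma$ is necessary in Theorem \ref{dir}. If $\sigma>0$ and $3^\sigma<2^\sigma+2$, as happens for $\sigma\leq1.39$, then Proposition \ref{sharp} applies with $\varphi(w)=w$, $r=2^{-\sigma}$, and $\rho=3^{-\sigma}$. For the resulting $\psi$ and for $a$ close to $1$, the functions $F_a(2^{-s},3^{-s})$ from the proof of Lemma \ref{test} violate the inequality of Theorem \ref{dir} with $\lambda=1$.

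\section{The radius $1/3$ for noncommutative polyballs}

In this last section, we determine when the phenomenon of Corollary \ref{face} persists for free holomorphic functions. We use the notation and the basic facts from \cite[Section 1]{Po}.

Let ${\bf n}=(n_1,\ldots,n_k)\in\NN^k$. The universal model ${\bf S}=\{{\bf S}_{i,j}\}$ of the regular polyball ${\bf B_n}$ consists of the left creation operators on the tensor product $F^2(H_{n_1})\otimes\cdots\otimes F^2(H_{n_k})$ of full Fock spaces. A free holomorphic function $F$ with scalar coefficients belongs to $H^\infty({\bf B_n})$ when
$$
\|F\|_\infty=\sup_{{\bf X}\in{\bf B_n}}\|F({\bf X})\|=\sup_{0\leq r<1}\|F(r{\bf S})\|<\infty.
$$
For $\bp\in\ZZ_+^k$, let $F_\bp$ be the part of $F$ which has degree $p_i$ in the $i$-th group of variables, for each $i$. Distinct monomials in ${\bf S}$ of the same multidegree are isometries with orthogonal ranges. Hence $\|F_\bp\|:=\|F_\bp({\bf S})\|$ is the $\ell^2$ norm of the coefficients of $F_\bp$.

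Set $\cD(F,\br):=\sum_\bp\|F_\bp\|\br^\bp$. Let $\cS_{mh}({\bf B_n})$ be the set of all $\br\in[0,1)^k$ such that $\cD(F,\br)\leq\|F\|_\infty$ for every $F\in H^\infty({\bf B_n})$.

\begin{theorem}\label{ball}
Let $k\geq2$ and $\br=(\rho_2,\ldots,\rho_k)\in[0,1)^{k-1}$.
\begin{enumerate}
\item[(i)] If $n_1=1$ and $\tau(\br)\leq\frac16$, then $(\frac13,\br)\in\cS_{mh}({\bf B_n})$.
\item[(ii)] If $n_1\geq2$ and $\br\neq0$, then $(\frac13,\br)\notin\cS_{mh}({\bf B_n})$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $\|F\|_\infty\leq1$ and $b:=1-|F(0)|^2$. Index the multi-homogeneous parts as $F_{q,\bp}$, with $q\in\ZZ_+$ and $\bp\in\ZZ_+^{k-1}$. Let ${\bf S}'$ be the universal model for $(n_2,\ldots,n_k)$. The tuple $(zI,w{\bf S}')$ lies in the regular polyball for $z,w\in\DD$. Thus $F(zI,w{\bf S}')$ is a Schur function on $\DD^2$, and it is scalar when $w=0$.

For each $m\in\NN$, Lemma \ref{average} produces a function as in Section 2 with
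$$
|f_q|=\|F_{q,0}\|\qquad\text{and}\qquad G_q=\sum_{|\bp|=m}F_{q,\bp}(I,{\bf S}').
$$
Evaluating $G_q$ at the vacuum vector and using Proposition \ref{op}, we get
$$
\Big(\sum_{|\bp|=m}\|F_{q,\bp}\|^2\Big)^{1/2}\leq\|G_q\|\leq2(b-|f_{q+1}|).
$$
The Cauchy--Schwarz inequality and summation over $m$ give
$$
\sum_{\bp\neq0}\|F_{q,\bp}\|\br^\bp\leq2\tau(\br)(b-|f_{q+1}|)\leq\frac{b-|f_{q+1}|}3.
$$
Consequently,
$$
\cD\left(F,\left(\tfrac13,\br\right)\right)\leq|f_0|+\sum_{q=1}^\infty\frac{|f_q|}{3^q}+\sum_{q=0}^\infty\frac{b-|f_{q+1}|}{3^{q+1}}=|f_0|+\frac b2\leq1.
$$

For (ii), choose $i\geq2$ with $\rho_i>0$. For $0<\epsilon<1$, let $c:=\sqrt{1-\epsilon^2}$ and
$$
\psi({\bf X}):=cX_{1,1}+\epsilon X_{1,2}X_{i,1}.
$$
Since ${\bf S}_{1,1}^*{\bf S}_{1,2}=0$, the operator $\psi({\bf S})$ is an isometry, and so $\|\psi\|_\infty=1$. The multi-homogeneous parts of $\psi(1-\psi)^{-1}=\sum_{q\geq1}\psi^q$ include $c^qX_{1,1}^q$, for $q\geq1$, and $\epsilon X_{1,2}X_{i,1}$. Therefore
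$$
\cD\left(\psi(1-\psi)^{-1},\left(\tfrac13,\br\right)\right)\geq\frac c{3-c}+\frac{\epsilon\rho_i}3=\frac12+\frac{\epsilon\rho_i}3+O(\epsilon^2),
$$
which exceeds $\frac12$ for small $\epsilon$. By von Neumann's inequality, $(a-\psi)(1-a\psi)^{-1}$ lies in the unit ball of $H^\infty({\bf B_n})$ for $0<a<1$. The proof of Lemma \ref{test} now applies without change.
\end{proof}

For the polydisc, Corollary \ref{face} replaces $\frac16$ in part (i) by the optimal constant $\frac14$. We do not know whether this can be done for arbitrary $n_2,\ldots,n_k$.

\end{document}
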